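\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Cor}{\mathrm{Cor}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\title{Equivariant log-concavity fails for graphic and split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
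\keywords{Orlik--Solomon algebras, equivariant log-concavity, split matroids, stressed subsets.}
\subjclass[2020]{05B35, 05E18, 52C35, 20C30}

\begin{document}

\begin{abstract}
Gedeon, Proudfoot and Young conjectured that the log-concavity of the characteristic polynomial of a matroid lifts to the representations of its symmetry group on the Orlik--Solomon algebra. We disprove this conjecture, together with its analogues for Cordovil algebras and Artinian Orlik--Terao algebras, posed by Matherne, Miyata, Proudfoot and Ramos. The counterexamples come from series-parallel graphs, and the groups act linearly on the associated real arrangements. We use the stressed subsets of Ferroni and Schr\"oter to compute the permutation representations on the partitions of an elementary split matroid into two independent sets, and we then locate these representations in the tensor squares of the three algebras. For Orlik--Solomon algebras, the conjecture fails for a graph with $14$ edges, for infinitely many elementary split matroids, and in every degree greater than four.
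\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The Orlik--Solomon algebra $\OS(\M)$ of a matroid $\M$ is a graded algebra whose Betti numbers are the absolute values of the coefficients of the characteristic polynomial. When $\M$ comes from a complex hyperplane arrangement, it is the cohomology ring of the complement \cite{OS80}. By the theorem of Adiprasito, Huh and Katz \cite{AHK18},
\[
\dim \OS^{j-1}(\M)\cdot\dim \OS^{j+1}(\M)\;\le\;\bigl(\dim \OS^{j}(\M)\bigr)^2 .
\]
The symmetries of $\M$ act on each of these spaces, so one may ask whether the inequality holds for every irreducible representation separately.

Let $V=\bigoplus_j V^j$ be a graded representation of a finite group in characteristic zero. We say that $V$ is \emph{equivariantly log-concave in degree $j$} if $V^{j-1}\otimes V^{j+1}$ is isomorphic to a subrepresentation of $V^j\otimes V^j$. It is \emph{strongly equivariantly log-concave} if $V^{a-1}\otimes V^{b+1}$ is isomorphic to a subrepresentation of $V^a\otimes V^b$ whenever $1\le a\le b$.

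\begin{conj}[{Gedeon, Proudfoot and Young \cite[Conjecture~5.3]{GPY17}}]\label{conj:gpy}
The Orlik--Solomon algebra of a matroid is strongly equivariantly log-concave with respect to every group of automorphisms of the matroid.
\end{conj}

\begin{conj}[Matherne, Miyata, Proudfoot and Ramos \cite{MMPR23}]\label{conj:mmpr}
The same holds for the Cordovil algebra of an oriented matroid and for the Artinian Orlik--Terao algebra of a hyperplane arrangement, with respect to their groups of symmetries.
\end{conj}

Conjecture~\ref{conj:gpy} was proved for uniform matroids in \cite{GPY17}. For braid arrangements, both conjectures were verified in low degrees in \cite{MMPR23}, by representation stability and computer calculations. Equivariant log-concavity has also been established for other graded representations; see for example \cite{GX24,Li23}.

The article \cite{GPY17} contains a companion conjecture on Kazhdan--Lusztig polynomials, which Cheng and Liu \cite{CL26} refuted already at the level of dimensions. Conjecture~\ref{conj:gpy} cannot fail in this way, because its numerical version is a theorem. To our knowledge, no counterexample to Conjecture~\ref{conj:gpy} or to Conjecture~\ref{conj:mmpr} has appeared before. We show that both are false.

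One of our formulas resembles a result of Ferroni and Schr\"oter \cite{FS24}. They showed that an elementary split matroid becomes uniform once its stressed subsets are relaxed. Consequently, a valuative invariant of such a matroid is the sum of a uniform term and one explicit correction for each stressed subset. Log-concavity is a quadratic condition, so this principle does not apply to it directly. However, we identify a part of the tensor square in which the products of two corrections can be made to vanish. We then choose a character for which the uniform term is zero and one orbit of stressed subsets contributes $-1$. Relaxations and valuations have been combined with group actions before, in \cite{KNPV23} and \cite{EMPV}.

\subsection{Outline}

For a matroid $\N$, let $\Bip_a(\N)$ be the family of independent sets of size $a$ whose complement is also independent. In Section~\ref{sec:relax} we study these families for elementary split matroids. Theorem~\ref{thm:formula} is the relaxation formula announced above. In Theorem~\ref{thm:defect} we use it to exhibit matroids on $2i$ elements for which the permutation representation on $\Bip_{i-1}$ does not embed in the one on $\Bip_i$.

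In Section~\ref{sec:transfer} we show that these permutation representations control an isotypic component of the tensor square of each of the three algebras, for suitable series extensions. This leads to our main result.

\begin{theorem}\label{thm:intro-main}
Let $\Theta_q$ be the graph consisting of four internally disjoint paths, of lengths $2,q,q,q$, between two vertices. Let $\Sy_2\times(\Sy_q\wr\Sy_3)$ act on its graphic arrangement by permuting the edges, and let $c\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $q\ge 2c+2$, the Orlik--Solomon algebra of $\Theta_q$ is not equivariantly log-concave in degree $3q-3c$.
\item[(b)] If $q\ge 4c+2$, the same is true of its Cordovil algebra and of its Artinian Orlik--Terao algebra.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:graphic}. Since $\Theta_q$ has rank $3q-1$, the failure in (a) occurs in about one sixth of all degrees. In Section~\ref{sec:split} we compare paving matroids with the larger class of elementary split matroids.

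\begin{theorem}\label{thm:intro-split}
Conjecture~\ref{conj:gpy} holds for all paving matroids, but it fails for infinitely many elementary split matroids.
\end{theorem}

Finally, Theorem~\ref{thm:degrees} provides a counterexample to Conjecture~\ref{conj:gpy} in each degree $j\ge5$. None of the proofs uses a computer.

\section{Preliminaries}

We use the matroid terminology of \cite{Oxl11}. Representations are taken over $\Q$. For a finite $G$-set $X$, we write $\Q[X]$ for its permutation representation and $[X]$ for the class of $\Q[X]$ in the representation ring. If $\psi:G\to\{\pm1\}$ is a character, then $\langle\psi,X\rangle$ denotes its multiplicity in $\Q[X]$. By Frobenius reciprocity,
\begin{equation}\label{eq:orbits}
\langle\psi,X\rangle=\#\{\text{orbits in $X$ whose stabilizers lie in }\ker\psi\}.
\end{equation}
If equivariant log-concavity fails for a subgroup, then it fails for the whole group.

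\subsection{Stressed subsets and split matroids}

Let $\N$ be a matroid of rank $k$ on $E$. A subset $F$ is \emph{stressed} if $\N|_F$ and $\N/F$ are uniform. For $j\le k$, put
\[
\cover_j(F)=\Bigl\{A\in\tbinom{E}{j}: |A\cap F|>\rk(F)\Bigr\}.
\]
The family $\cover_k(F)$ is the \emph{cover} of $F$. Adding the cover of a stressed subset to the bases of $\N$ produces a new matroid, called a \emph{relaxation} of $\N$ \cite[Section~3]{FS24}.

Split matroids were introduced in \cite{JS17}, and elementary split matroids in \cite{BKSYY23}. We need the following two facts about them. A cyclic flat of a loopless and coloopless matroid is \emph{proper} if it differs from $\varnothing$ and $E$.

\begin{theorem}[{\cite[Theorem~11]{BKSYY23}, \cite[Sections~3 and~4]{FS24}}]\label{thm:fs}
Let $\N$ be a loopless and coloopless matroid of rank $k$ on $E$, and let $\mathcal F$ be its family of proper cyclic flats.
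\begin{enumerate}
\item[(a)] $\N$ is elementary split if and only if the members of $\mathcal F$ are pairwise incomparable.
\item[(b)] In that case $\mathcal F$ is the family of stressed subsets with non-empty cover, and relaxing them one at a time leads to the uniform matroid. In particular, the non-bases of $\N$ are the disjoint union of the families $\cover_k(F)$ for $F\in\mathcal F$.
\end{enumerate}
\end{theorem}

We apply (a) to truncations. Apart from the ground set, the cyclic flats of the truncation of a matroid to rank $k$ are the cyclic flats of the original matroid of rank less than $k$.

\subsection{Three graded algebras}

Let $\M$ be a loopless matroid on $E$. Let $\Lambda(E)$ be the exterior algebra on generators $x_e$, for $e\in E$, and let $\partial$ be its graded derivation with $\partial x_e=1$. We write $x_S$ for the product of the generators indexed by $S$, in some fixed order. The \emph{Orlik--Solomon algebra} is
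\[
\OS(\M)=\Lambda(E)\big/\bigl(\partial x_C: C\text{ a circuit}\bigr).
\]
Automorphisms of $\M$ act by permuting the generators. Truncating $\M$ to rank $k$ does not change $\OS^j(\M)$ for $j<k$.

Now consider the commutative algebra $\mathrm{S}(E)=\Q[x_e:e\in E]/(x_e^2: e\in E)$. Given non-zero scalars $\lambda_{C,e}$ for each circuit $C$ and each $e\in C$, put
\[
\partial x_C=\sum_{e\in C}\lambda_{C,e}\,x_{C\sm e}\in \mathrm{S}(E),
\]
and take the quotient of $\mathrm{S}(E)$ by these elements. If the scalars are the signs of the circuits of an oriented matroid, the result is its \emph{Cordovil algebra} \cite{Cor02}. If they are the coefficients of the minimal dependencies among the linear forms of an arrangement, the result is its \emph{Artinian Orlik--Terao algebra} \cite{OT94}. For a directed graph $\Theta$ these two choices of scalars agree, and we denote the common quotient by $\Cor(\Theta)$.

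Let $B$ stand for either $\Lambda$ or $\mathrm{S}$. In both cases $x_e\,\partial x_C$ is a non-zero multiple of $x_C$ for each $e\in C$. Hence the ideal of $B(E)$ generated by $\partial x_C$ is
\begin{equation}\label{eq:ideal}
I_C=\partial x_C\cdot B(E\sm C)\;\oplus\;x_C\cdot B(E\sm C).
\end{equation}

\subsection{Theta graphs}\label{sec:theta}

Let $\Theta(\ell_0,\ell_1,\ell_2,\ell_3)$ be the graph formed by four internally disjoint paths $Q_0,\dots,Q_3$, of lengths $\ell_0,\dots,\ell_3$, directed from one common endpoint to the other. We use the same symbol for its cycle matroid, whose circuits are the unions of two paths. Graphs of this kind also occur in recent counterexamples to numerical conjectures \cite{Fu26,Lar26}.

The essential graphic arrangement of this graph consists of the coordinate hyperplanes in
\[
\Bigl\{f\in\mathbb R^E:\ \sum_{e\in Q_0}f_e=\sum_{e\in Q_1}f_e=\sum_{e\in Q_2}f_e=\sum_{e\in Q_3}f_e\Bigr\}.
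\]
Every permutation of $E$ that maps paths to paths preserves this space. It is therefore a linear symmetry of the arrangement and an automorphism of its oriented matroid, and it acts on all three algebras. For $\Theta_q=\Theta(2,q,q,q)$ with $q>2$, these permutations form the group $\Sy_2\times(\Sy_q\wr\Sy_3)$.

\section{Relaxations and bipartitions}\label{sec:relax}

This section contains the combinatorial source of our counterexamples. Recall that for a matroid $\N$ on $E$ we write
\[
\Bip_a(\N)=\Bigl\{A\in\tbinom Ea: A\text{ and }E\sm A\text{ are independent}\Bigr\}.
\]
The idea of approaching log-concavity through these families is due to Dowling \cite{Dow80}. His conjecture, equivalent to the inequality $|\Bip_{i-1}(\N)|\le|\Bip_i(\N)|$ for $|E|=2i$, is now a theorem \cite{CCLW26}. We show that its equivariant version is false.

\subsection{A formula for elementary split matroids}

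We first extend Theorem~\ref{thm:fs}(b) to smaller sets.

\begin{lemma}\label{lem:covers}
Let $\N$ be a loopless and coloopless elementary split matroid of rank $k$, with family of proper cyclic flats $\mathcal F$. For $j\le k$, the dependent sets of size $j$ are the disjoint union of the families $\cover_j(F)$ for $F\in\mathcal F$.
\end{lemma}

\begin{proof}
The members of $\cover_j(F)$ are dependent. Conversely, a dependent set $A$ of size $j\le k$ contains a non-spanning circuit $C$. The closure $F$ of $C$ is a proper cyclic flat, and $|A\cap F|\ge|C|>\rk(F)$. If $A$ belonged to $\cover_j(F)$ and $\cover_j(F')$ with $F\neq F'$, then every $k$-set containing $A$ would lie in the covers of both $F$ and $F'$. This contradicts Theorem~\ref{thm:fs}(b).
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\N$ be a loopless and coloopless elementary split matroid of rank $i+1$ on a set $E$ of size $2i$, and let $G$ be a group of automorphisms of $\N$. Assume that every two non-spanning circuits of $\N$ intersect. Then
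\begin{align*}
[\Bip_i(\N)]-[\Bip_{i-1}(\N)]
&=\Bigl[\tbinom Ei\Bigr]-\Bigl[\tbinom E{i-1}\Bigr]\\
&\quad+\sum_{F}\Ind_{G_F}^G\bigl([\cover_{i-1}(F)]-2[\cover_i(F)]+[\cover_{i+1}(F)]\bigr).
\end{align*}
Here $F$ runs over representatives of the orbits of stressed subsets with non-empty cover, and $G_F$ is the stabilizer of $F$.
\end{theorem}

\begin{proof}
Let $\mathcal D_j$ be the family of dependent $j$-sets. A dependent set of size at most $i+1$ contains a non-spanning circuit. Thus a set of size $i-1$ or $i$ cannot be dependent together with its complement. Complementation is $G$-equivariant, so
\[
[\Bip_i(\N)]=\Bigl[\tbinom Ei\Bigr]-2[\mathcal D_i],\qquad
[\Bip_{i-1}(\N)]=\Bigl[\tbinom E{i-1}\Bigr]-[\mathcal D_{i-1}]-[\mathcal D_{i+1}].
\]
By Lemma~\ref{lem:covers}, we have $[\mathcal D_j]=\sum_F\Ind_{G_F}^G[\cover_j(F)]$ for $j\le i+1$. Subtracting the two identities gives the formula.
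\end{proof}

\subsection{Three stressed circuits}

Fix an integer $c\ge1$, and put
\[
m=2c+1,\qquad i=3c+2,\qquad \N_c=\Theta(1,m,m,m),\qquad G=\Sy_m\wr\Sy_3 .
\]
The matroid $\N_c$ has $3m+1=2i$ elements. The group $G$ permutes the three long paths and the edges within each of them. Let $\psi$ be the character of $G$ pulled back from the character $\sgn^c$ of $\Sy_3$.

\begin{theorem}\label{thm:defect}
For every $c\ge1$,
\[
\langle\psi,\Bip_{i-1}(\N_c)\rangle=\langle\psi,\Bip_i(\N_c)\rangle+1 .
\]
\end{theorem}

\begin{proof}
The orbit of a set $A$ is determined by its \emph{type} $(\alpha_0;\alpha_1,\alpha_2,\alpha_3)$. Here $\alpha_0=|A\cap Q_0|$, and $\alpha_1\ge\alpha_2\ge\alpha_3$ are the sizes of the intersections of $A$ with the long paths. Write $c=2d+\delta$ with $\delta\in\{0,1\}$. An orbit is counted in \eqref{eq:orbits} exactly when
\begin{equation}\label{eq:gap}
\alpha_1-\alpha_2\ge\delta\qquad\text{and}\qquad\alpha_2-\alpha_3\ge\delta .
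\end{equation}

Suppose first that $c=1$. The types that occur are
\begin{align*}
\Bip_5(\N_1):&\quad (1;2,2,0),\ (1;2,1,1),\ (0;3,1,1),\ (0;2,2,1),\\
\Bip_4(\N_1):&\quad (1;2,1,0),\ (1;1,1,1),\ (0;2,1,1).
\end{align*}
Only $(1;2,1,0)$ satisfies \eqref{eq:gap}, which proves the claim in this case.

Now let $c\ge2$, so that $d\ge 1$. Let $\N$ be the truncation of $\N_c$ to rank $i+1=3c+3$. It has the same families $\Bip_{i-1}$ and $\Bip_i$ as $\N_c$. The non-empty cyclic flats of $\N_c$ are the unions of $Q_0$ with one, two or three long paths, and their ranks are $m$, $2m-1$ and $3m-2$. Since $m<3c+3\le 2m-1$, the proper cyclic flats of $\N$ are the three circuits $Q_0\cup Q_l$ with $l=1,2,3$. Hence $\N$ is elementary split. All of its non-spanning circuits contain $Q_0$, so Theorem~\ref{thm:formula} applies. We compute the multiplicity of $\psi$ in each of its two parts.

\emph{The uniform term.} Let $g(t)$ be the number of partitions of $t$ into at most three parts, each of size at most $4d+1=m-2\delta$. Subtracting $(2\delta,\delta,0)$ from $(\alpha_1,\alpha_2,\alpha_3)$ shows that
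\[
\bigl\langle\psi,\tbinom Ej\bigr\rangle=g(j-3\delta)+g(j-1-3\delta).
\]
We have $i-3\delta=6d+2$ and $g(t)=g(12d+3-t)$. The uniform term therefore contributes
\[
g(6d+2)-g(6d)=g(6d+1)-g(6d).
\]
By the product formula for Gaussian binomial coefficients, this is the coefficient of $z^{6d+1}$ in
\[
\frac{(1-z^{4d+2})(1-z^{4d+3})(1-z^{4d+4})}{(1-z^2)(1-z^3)}.
\]
Modulo $z^{8d+5}$, this series equals
\[
\frac1{(1-z^2)(1-z^3)}-\frac{z^{4d+2}}{(1-z)(1-z^2)} .
\]
In the first fraction the coefficient of $z^{6d+1}$ counts the non-negative solutions of $2u+3v=6d+1$. These correspond to $v\in\{1,3,\dots,2d-1\}$, so there are $d$ of them. In the second fraction the coefficient is $\lfloor(2d-1)/2\rfloor+1=d$. Thus the uniform term contributes $0$.

\emph{The stressed subsets.} For $j=i-1,i,i+1$, the sets in the three families $\cover_j(Q_0\cup Q_l)$ are those of type $(1;m,\alpha_2,\alpha_3)$ with $\alpha_2+\alpha_3=s$, where $s=j-m-1$. So $s$ takes the values $c-1,c,c+1$. Since $s<m$, the first inequality in \eqref{eq:gap} is automatic. The second one holds for $\lfloor(s-\delta)/2\rfloor+1$ types. For our three values of $s$ this number is $d$, $d+1$ and $d+1$. The stressed subsets therefore contribute
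\[
d-2(d+1)+(d+1)=-1.\qedhere
\]
\end{proof}

\begin{example}
Let $c=2$, so that $\psi$ is trivial. The truncation $\N$ has rank $9$ and $16$ elements, and three relaxations turn it into $\U_{9,16}$. The group $\Sy_5\wr\Sy_3$ has $12$ orbits on $7$-subsets and $12$ orbits on $8$-subsets. It has $1$, $2$ and $2$ orbits on the dependent sets of sizes $7$, $8$ and $9$. Hence there are $12-1-2=9$ orbits on $\Bip_7(\N)$, but only $12-2\cdot2=8$ orbits on $\Bip_8(\N)$.
\end{example}

\section{From bipartitions to tensor squares}\label{sec:transfer}

Our next task is to find the representations of the previous section inside the tensor squares of our algebras. They appear in the highest total degree in which a certain sign character occurs.

\subsection{A single block}

We begin with algebras that have no circuit relations.

\begin{lemma}\label{lem:block}
Let $P$ be a set of size $n+1\ge1$. Assume that $B=\Lambda$, or that $B=\mathrm S$ and $n\le1$. Then the sign-isotypic component of $B(P)\otimes B(P)$ under $\Sy_P$ vanishes in total degree greater than $n+2$. In total degree $n+2$ it has a basis $v_0,\dots,v_n$, where $v_\alpha$ has bidegree $(\alpha+1,\,n-\alpha+1)$.
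\end{lemma}

\begin{proof}
Let $B=\Lambda$, and write $\Q^P=\Q\oplus V$ with $V$ the standard representation. The exterior powers $\Lambda^uV$, for $0\le u\le n$, are the hook representations. They are absolutely irreducible, self-dual and pairwise non-isomorphic, and $\Lambda^uV\otimes\sgn\cong\Lambda^{n-u}V$. Thus $\sgn$ occurs in $\Lambda^uV\otimes\Lambda^{u'}V$ once if $u+u'=n$, and does not occur otherwise. The sign-isotypic component therefore has Hilbert series
\[
(1+s)(1+t)\sum_{u=0}^n s^ut^{n-u},
\]
and the claim follows.

Let $B=\mathrm S$. If $P=\{e\}$, take $v_0=x_e\otimes x_e$. If $P=\{e,f\}$, then $1$, $x_e+x_f$ and $x_ex_f$ are invariant, while $x_e-x_f$ spans a sign representation. The required basis is $v_0=(x_e-x_f)\otimes x_ex_f$ and $v_1=x_ex_f\otimes(x_e-x_f)$.
\end{proof}

\subsection{Block systems}

We now impose the circuit relations.

\begin{defi}
A \emph{block system} of a loopless matroid $\M$ on $E$ is a partition of $E$ into non-empty totally ordered sets $P_1,\dots,P_p$ such that:
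\begin{itemize}
\item every circuit of $\M$ is a union of blocks;
\item the set $T$ consisting of the first element of each block is independent.
\end{itemize}
\end{defi}

Given a block system, put
\[
H=\prod_{l=1}^p\Sy_{P_l}\qquad\text{and}\qquad H_0=\prod_{l=1}^p\Sy_{P_l\sm T}.
\]
The group $H$ stabilizes every circuit, so it acts on $\M$. For a representation $V$ of $H$, let $V^{\sgn}$ be the isotypic component of the sign character of $H\subseteq\Sy_E$.

Let $\Gamma$ be a group of automorphisms of $\M$ that map blocks onto blocks in an order-preserving way. Then $\Gamma$ preserves $T$ and normalizes $H$ and $H_0$. It therefore acts on the orbit sets $\Bip_a(\M/T)/H_0$ and on the sign-isotypic components below.

\begin{theorem}\label{thm:transfer}
There is a character $\kappa:\Gamma\to\{\pm1\}$ such that, for all $a,b\ge0$ with $a+b=|E|-p$,
\[
\bigl(\OS^{a+p}(\M)\otimes\OS^{b+p}(\M)\bigr)^{\sgn}\;\cong\;\kappa\otimes\Q\bigl[\Bip_a(\M/T)/H_0\bigr]
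\]
as representations of $\Gamma$.

Suppose moreover that $\M$ is a theta graph, that each block has at most two elements and lies in one path, and that $\Gamma$ maps paths to paths. Then the same isomorphism holds for $\Cor(\M)$, with $\kappa$ trivial.
\end{theorem}

\begin{proof}
Let $B=\Lambda$ in the first case and $B=\mathrm S$ in the second, and put $D=B(E)\otimes B(E)$. We identify $D$ with the algebra of the same kind on two sets of generators $x_e,y_e$, by sending $u\otimes u'$ to $u(x)u'(y)$. This identification respects bidegrees and permutations of $E$.

As a representation of $H$, the space $D$ is the tensor product of the spaces $B(P_l)\otimes B(P_l)$. Write $n_l=|P_l|-1$. By Lemma~\ref{lem:block}, the highest total degree in $D^{\sgn}$ is $\sum_l(n_l+2)=|E|+p$. Let $D^{\mathrm{top}}$ be the part of $D^{\sgn}$ of this total degree. It has the basis
\[
v_\alpha=v_{1,\alpha_1}v_{2,\alpha_2}\cdots v_{p,\alpha_p},\qquad 0\le\alpha_l\le n_l,
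\]
where $v_{l,0},\dots,v_{l,n_l}$ is the basis of Lemma~\ref{lem:block} for $P_l$. If $\sum_l\alpha_l=a$, then $v_\alpha$ has bidegree $(a+p,b+p)$.

The tensor square of our algebra is the quotient of $D$ by the sum of the subspaces $I_C\otimes B(E)$ and $B(E)\otimes I_C$, over all circuits $C$. Each of these subspaces is bigraded and $H$-stable. Passing to an isotypic component in a fixed degree is exact and commutes with sums of subrepresentations. So it suffices to intersect each of them with $D^{\mathrm{top}}$.

By \eqref{eq:ideal}, we have $I_C\otimes B(E)=J'\oplus J$, where
\[
J'=\bigl(\partial x_C\cdot B(E\sm C)\bigr)\otimes B(E),\qquad
J=\bigl(x_C\cdot B(E\sm C)\bigr)\otimes B(E).
\]
The group $H$ acts on $\partial x_C$ and on $x_C$ by the same character. For $B=\Lambda$ this holds because $\partial$ is equivariant. For $B=\mathrm S$ both elements are invariant, because the scalars $\lambda_{C,e}$ are constant along each path. Hence $J$ is a copy of the $H$-representation $J'$ with all degrees raised by one. A non-zero element of $J'\cap D^{\mathrm{top}}$ would thus give a non-zero element of $D^{\sgn}$ of total degree $|E|+p+1$. We conclude that $J'\cap D^{\mathrm{top}}=0$.

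Next, grade the first tensor factor of $D$ by its degrees in the separate blocks. The vectors $v_\alpha$ are homogeneous, of pairwise distinct multidegrees. The space $J$ is the sum of the components that have degree $|P_l|$ in every block $P_l\subseteq C$. Therefore $J\cap D^{\mathrm{top}}$ is spanned by the $v_\alpha$ with $\alpha_l=n_l$ for all $P_l\subseteq C$. Symmetrically, $(B(E)\otimes I_C)\cap D^{\mathrm{top}}$ is spanned by the $v_\alpha$ with $\alpha_l=0$ for all $P_l\subseteq C$.

The vectors $\alpha$ index the $H_0$-orbits of subsets $A\subseteq E\sm T$, through $\alpha_l=|A\cap P_l|$. The first condition above says that $C\subseteq A\cup T$. The second says that $C\subseteq A'\cup T$, where $A'=(E\sm T)\sm A$. Since $T$ is independent, $A$ is independent in $\M/T$ if and only if $A\cup T$ contains no circuit of $\M$, and likewise for $A'$. So the vectors $v_\alpha$ that survive in bidegree $(a+p,b+p)$ form a basis of the quotient indexed by $\Bip_a(\M/T)/H_0$.

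It remains to describe the action of $\Gamma$. Choose the vectors $v_{l,j}$ compatibly with the order-preserving bijections between blocks of equal size. Then $\gamma\in\Gamma$ maps $v_\alpha$ to the product of the factors of $v_{\gamma\alpha}$, taken in a permuted order. If $B=\mathrm S$, the order is irrelevant. If $B=\Lambda$, the factor from $P_l$ has total degree $|P_l|+1$, whatever the value of $\alpha_l$. Reordering therefore multiplies by the sign $\kappa(\gamma)$ of the permutation that $\gamma$ induces on the blocks of even size. This sign does not depend on $\alpha$.
\end{proof}

\section{Applications to equivariant log-concavity}

We now combine Theorems~\ref{thm:defect} and~\ref{thm:transfer}. We keep the notation $m=2c+1$, $i=3c+2$, $\N_c$, $G$ and $\psi$ from Section~\ref{sec:relax}.

\subsection{Graphic arrangements}\label{sec:graphic}

The two parts of the main theorem come from two different block systems on the same graph.

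\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
(a) Assume that $q\ge2c+2=m+1$. Take the short path of $\Theta_q$ as one block. Divide each long path into one block of size $m+1$ and $q-m-1$ singletons. The set $T$ misses an edge of every path, so it is independent, and $\Theta_q/T=\N_c$. There are $p=1+3(q-m)$ blocks. Hence
\[
|E|-p=2i\qquad\text{and}\qquad j:=i+p=3q-3c .
\]
Let $\Gamma=\Sy_3$ permute the long paths, respecting their divisions into blocks. Then $H_0\rtimes\Gamma=G$, and $\psi$ is trivial on $H_0$. So the multiplicity of $\psi|_\Gamma$ in $\Q[\Bip_a(\N_c)/H_0]$ equals $\langle\psi,\Bip_a(\N_c)\rangle$.

Suppose that there is an equivariant injection
\[
\OS^{j-1}(\Theta_q)\otimes\OS^{j+1}(\Theta_q)\longrightarrow\OS^j(\Theta_q)\otimes\OS^j(\Theta_q).
\]
Restrict it to the sign-isotypic components for $H$, and tensor with $\kappa$. By Theorem~\ref{thm:transfer} we obtain a $\Gamma$-equivariant injection of $\Q[\Bip_{i-1}(\N_c)/H_0]$ into $\Q[\Bip_i(\N_c)/H_0]$. This contradicts Theorem~\ref{thm:defect}.

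(b) Assume that $q\ge4c+2=2m$. Keep the short path as a block, and divide each long path into $m$ blocks of size two and $q-2m$ singletons. Again $\Theta_q/T=\N_c$ and $p=1+3(q-m)$, but now $H_0$ is trivial. Let $\Gamma=\Sy_m\wr\Sy_3$ permute the long paths and the blocks of size two within each of them. It acts on $\N_c$ as $G$. By the second part of Theorem~\ref{thm:transfer}, equivariant log-concavity of $\Cor(\Theta_q)$ in degree $i+p=3q-3c$ would give a $G$-equivariant injection of $\Q[\Bip_{i-1}(\N_c)]$ into $\Q[\Bip_i(\N_c)]$. This contradicts Theorem~\ref{thm:defect} as well.
\end{proof}

\begin{example}
The smallest case of (a) is $c=1$ and $q=4$. The graph $\Theta(2,4,4,4)$ has $12$ vertices and $14$ edges. Here $\kappa$ and $\psi|_\Gamma$ are both the sign character of $\Sy_3$, and the elements of $\Gamma$ are even permutations of the edges. Consequently, the sign character of $\Sy_{14}$, restricted to $\Sy_2\times(\Sy_4\wr\Sy_3)$, occurs once in $\OS^8\otimes\OS^{10}$ and does not occur in $\OS^9\otimes\OS^9$.

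The smallest case of (b) is $\Theta(2,6,6,6)$, for which all three algebras fail to be equivariantly log-concave in degree $15$.
\end{example}

\subsection{Paving and split matroids}\label{sec:split}

The next two statements prove Theorem~\ref{thm:intro-split}. The first is a simple extension of the uniform case treated in \cite{GPY17}.

\begin{prop}\label{prop:paving}
The Orlik--Solomon algebra of a paving matroid is strongly equivariantly log-concave.
\end{prop}

\begin{proof}
The Orlik--Solomon algebra of a matroid with a loop is zero, so let $\M$ be a loopless paving matroid of rank $k\ge1$. Let $V$ be the span of the differences $x_e-x_f$. The relations $\partial x_C$ lie in the exterior algebra of $V$. Let $R$ be the quotient of that algebra by these relations. Since $\sum_e x_e$ is invariant and spans a complement of $V$, we have $\OS^j(\M)\cong R^j\oplus R^{j-1}$.

All circuits have at least $k$ elements. Hence $R^j=\Lambda^jV$ for $j\le k-2$, while $R^{k-1}$ is a quotient of $\Lambda^{k-1}V$, and $R^j=0$ for $j\ge k$. Put
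\[
\Delta(a,b)=[R^a\otimes R^b]-[R^{a-1}\otimes R^{b+1}].
\]
For $a\le b$ this is the class of a representation. Indeed, the second term vanishes if $a\le0$ or $b\ge k-1$. Otherwise the claim follows from Pieri's rule, which embeds $\Lambda^{a-1}V\otimes\Lambda^{b+1}V$ in $\Lambda^aV\otimes\Lambda^bV$. Moreover, $\Delta(a,a-1)=0$. The proposition now follows from the identity
\begin{multline*}
[\OS^a\otimes\OS^b]-[\OS^{a-1}\otimes\OS^{b+1}]\\
=\Delta(a,b)+\Delta(a,b-1)+\Delta(a-1,b)+\Delta(a-1,b-1).\qedhere
\end{multline*}
\end{proof}

\begin{theorem}
Let $c\ge4$ and $q=2c+2$. The truncation of $\Theta_q$ to rank $3c+8$ is an elementary split matroid whose Orlik--Solomon algebra is not equivariantly log-concave in degree $3c+6$.
\end{theorem}

\begin{proof}
The non-empty cyclic flats of $\Theta_q$ are the unions of at least two paths. A union of at least three paths has rank at least $2q=4c+4\ge3c+8$. So the proper cyclic flats of the truncation are unions of exactly two paths, and they are pairwise incomparable. By Theorem~\ref{thm:fs}(a), the truncation is elementary split. Its Orlik--Solomon algebra agrees equivariantly with that of $\Theta_q$ up to degree $3c+7$. Since $3q-3c=3c+6$, Theorem~\ref{thm:intro-main}(a) applies.
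\end{proof}

\begin{remark}
The last identity in the proof of Proposition~\ref{prop:paving} holds for every non-empty loopless matroid, with $R$ its reduced Orlik--Solomon algebra. Thus the reduced algebras of our counterexamples are not strongly equivariantly log-concave either.
\end{remark}

\subsection{Small degrees}

With parallel extensions in place of series extensions, bipartitions appear in the lowest total degree instead of the highest. This gives failures in smaller degrees.

\begin{theorem}\label{thm:degrees}
For every $j\ge5$ there is a matroid whose Orlik--Solomon algebra is not equivariantly log-concave in degree $j$.
\end{theorem}

\begin{proof}
Let $E$ be the ten-element ground set of $\N_1=\Theta(1,3,3,3)$. Replace each $e\in E$ by two parallel elements $e',e''$ to obtain a matroid $\N'$. Let $\M$ be the free coextension of $\N'$ by an element $0$. Its circuits are the sets $C\cup\{0\}$ with $C$ a circuit of $\N'$, and the minimal sets $Z$ of nullity two in $\N'$.

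Put $z_f=x_f-x_0$. The relation of $C\cup\{0\}$ is $\pm z_C$. The relation of $Z$ is a signed sum of the monomials $z_{Z\sm f}$, and each set $Z\sm f$ is dependent in $\N'$. Hence $\OS(\M)=R\oplus x_0R$, where $R$ has a basis of monomials $z_A$ indexed by the independent sets of $\N'$. Equivalently,
\[
R\cong\bigoplus_{A\text{ independent in }\N_1}\ \bigotimes_{e\in A}\operatorname{span}(z_{e'},z_{e''}).
\]

Let $H=\Sy_2^E$ exchange the parallel copies, so that $H\rtimes G$ acts on $\M$. The space $\operatorname{span}(z_{e'},z_{e''})$ is the sum of an invariant line and the line spanned by $w_e=z_{e'}-z_{e''}$. For the sign character of $H$ to occur in $\OS(\M)\otimes\OS(\M)$, each $e\in E$ must be used in at least one tensor factor. So this character first occurs in total degree $10$. In bidegree $(a,10-a)$, its isotypic component has the basis
\[
w_A\otimes w_{E\sm A},\qquad A\in\Bip_a(\N_1).
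\]
Each basis vector is a product of ten anticommuting factors indexed by $E$, as in the proof of Theorem~\ref{thm:transfer}. The component is therefore isomorphic to $\kappa\otimes\Q[\Bip_a(\N_1)]$, where $\kappa$ is the sign of the action of $G$ on $E$. Theorem~\ref{thm:defect} with $c=1$ now settles the case $j=5$.

For $j>5$, take the direct sum of $\M$ with $j-5$ copies of $\U_{2,3}$, and enlarge $H$ by one factor $\Sy_3$ for each copy. The graded pieces of $\OS(\U_{2,3})$ are $\Q$, $\Q\oplus V$ and $V$, where $V$ is the standard representation. So the lowest total degree of the tensor square in which the sign character of $\Sy_3$ occurs is two, and there it occurs once, in bidegree $(1,1)$. Each copy thus shifts the components above by $(1,1)$ without changing them as representations of $G$.
\end{proof}

\subsection{Final considerations}

Equivariant log-concavity always holds in degree $1$, because $\OS(\M)$ is generated in that degree. Our constructions leave the following special cases of Conjecture~\ref{conj:gpy} undecided.
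\begin{itemize}
\item The degrees $2$, $3$ and $4$.
\item Abelian groups. The groups in our counterexamples are not abelian.
\item Graphic matroids, with the group required to act by automorphisms of the graph. Our groups permute the edges of a path arbitrarily, which preserves the arrangement but not the graph. In particular, our results say nothing about the action of $\Sy_n$ on the braid arrangement.
\end{itemize}

\end{document}
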